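\documentclass[a4paper,parskip=half*]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\setenumerate[1]{label={(\roman*)}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SU}{SU}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbf T}
\newcommand{\cc}{\mathbf c}
\newcommand{\pp}{\mathfrak p}
\newcommand{\cF}{\mathcal F}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Moufang twin trees of prime order:\\ arithmetic or virtually simple}
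\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p\ge5$ be a prime that is not a Mersenne prime. We prove that the lattice of a Moufang twin tree of order $p$ is virtually simple, with exactly two exceptions: the twin trees of $\SL_2$ and $\SU_3$ over $\FF_p[s,s^{-1}]$.
\end{abstract}

\section{Introduction}

A generalized polygon is of algebraic origin precisely when it is Moufang \cite{TW}. The twin trees of Ronan and Tits \cite{RT94} behave differently. Tits showed how to assemble Moufang twin trees from group theoretical parameters \cite{Ti89}, and he found uncountably many of valency 3 \cite{Ti96}. Further exotic examples appear in \cite{RR06,AR09}. Gr\"uninger, Horn and M\"uhlherr \cite{GHM} studied Moufang twin trees of prime order $p$, that is, of valency $p+1$. They proved that the unipotent horocyclic group has class at most 2. This leaves room for uncountably many commutator maps, and it leaves open two questions behind their work. What distinguishes the algebraic twin trees from the others? And which twin trees give simple lattices?

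The second question concerns the group $G$ generated by the root groups. It is a non-uniform lattice in the product of the automorphism groups of the two trees \cite{Re99}. By work of Bader--Shalom \cite{BS06} and Caprace--R\'emy \cite{CR09}, it is either residually finite or virtually simple. Following the strategy of Burger and Mozes \cite{BM00}, Caprace and R\'emy \cite{CR12} proved virtual simplicity when the horocyclic group is non-abelian and all sufficiently distant root groups in it commute. In that case $G$ contains a wreath product which is not residually finite. Their criterion covers countably many twin trees. It says nothing when the horocyclic group is abelian, a case posed as a problem in \cite{CR12,MR12}. Nor does it apply when there are non-trivial commutators at unbounded distances.

We show that in prime order the two questions have the same answer. Call a Moufang twin tree \emph{proper} if none of its rank one groups acts sharply 2-transitively on the neighbours of its vertex. In odd prime order $p$ this is automatic unless $p+1$ is a power of 2.

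\begin{mainthm}\label{A}
Let $p\ge5$ be a prime, let $\TT$ be a proper Moufang twin tree of order $p$, and let $G$ be the group generated by its root groups. Then exactly one of the following holds.
\begin{enumerate}
\item $\TT$ is the standard or the unitary twin tree of Example~\ref{ex}. Then $G$ is an arithmetic group of type $\SL_2$ or $\SU_3$ over $\FF_p[s,s^{-1}]$, taken modulo its centre.
\item $G$ has a simple subgroup of finite index.
\end{enumerate}
\end{mainthm}

No assumption is made on the commutation relations. We add three remarks.

\begin{enumerate}
\item For these twin trees, algebraic origin is equivalent to linearity of $G$, and also to residual finiteness of $G$. So residual finiteness is the hypothesis that the Moufang condition lacks.
\item The theorem applies to the split Kac--Moody groups of rank two over $\FF_p$, for every prime $p\geq 5$. If the off-diagonal Cartan entries are $-a,-b\le-2$, then the simply connected group is virtually simple modulo its centre unless $a\equiv b\equiv2 \pmod{p-1}$.
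\item We do not treat the orders 2 and 3, non-proper twin trees, or non-prime orders. We also do not determine the index of the simple subgroup. It can be checked on the proof that $p\ge5$ and properness are used in an essential way.
\end{enumerate}

The proof starts from a copy of $\SL_2(\FF_p[s,s^{-1}])$ in $G$ whose upper unipotent subgroup is central in the horocyclic group. If $G$ is residually finite, the congruence subgroup property lets us adjoin matrices with denominators inside a profinite completion of $G$. A rigidity argument then shows that these matrices act on the trees. The relations they satisfy can be tested on the boundary, and they force every parameter of $\TT$ to take its algebraic value. The filter argument in Section~\ref{sec:comm} is modelled on the work of Serre and Vaserstein on $\SL_2$ \cite{Se70,Va72}. The idea of recognizing an algebraic twin tree at its boundary appears in \cite{CG14}. There the boundary is assumed to be a Moufang set with abelian root groups.

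\paragraph{Some conventions.}
\begin{itemize}
\item We write ${}^gh=ghg^{-1}$, $[g,h]=ghg^{-1}h^{-1}$ and $U^*=U\setminus\{1\}$ for a root group $U$.
\item Throughout, $p\ge5$ is prime, $O=\FF_p[s,s^{-1}]$ and $K=\FF_p(\!(s)\!)$.
\item In $\SL_2$ we write $e(r)=\left(\begin{smallmatrix}1&r\\0&1\end{smallmatrix}\right)$ and $e^-(r)=\left(\begin{smallmatrix}1&0\\r&1\end{smallmatrix}\right)$. We put $m(u)=e(u)e^-(-1/u)e(u)$ and $h(u)=m(u)m(1)^{-1}$.
\item $\SL_2(O,I)$ is the principal congruence subgroup of level $I$.
\end{itemize}

\section{Moufang twin trees and RGD-systems}

Let $\TT=(T_+,T_-,\delta^*)$ and $G$ be as in Theorem~\ref{A}. Fix a twin apartment. Let $v_n$ ($n\in\ZZ$) be its vertices in $T_+$, and put $\cc_n=\{v_n,v_{n+1}\}$. We obtain an RGD-system with root groups $U_n$ and $U_n^-$, indexed as in \cite{GHM}, and with a finite torus $H$.

Let $N$ be the stabilizer of the twin apartment, and let $D\le N$ be the subgroup of index 2 acting on it by translations. The \emph{unipotent horocyclic group} is $X=\gen{U_n\mid n\in\ZZ}$. We put $B=XD$ and $L_n=\gen{U_n,U_n^-}$. We use the following standard facts; see \cite[Chapter 8]{AB08} and \cite{RT94}.

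\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item For $i<j$ we have $[U_i,U_j]\le U_{i+1}\cdots U_{j-1}$. Each element of $X$ is uniquely a product of root elements with increasing indices. The group $U_n$ fixes $v_k$ for $k\le n$ and permutes the other $p$ neighbours of $v_n$ regularly. The same holds with the order reversed for $U_n^-$, and for the action of $U_n$ on $T_-$.
\item $G$ acts properly on $T_+\times T_-$. The stabilizer of two edges of the twin apartment, one in each tree, is generated by $H$ and the root groups fixing both.
\item The stabilizer of $\cc_n$ is $H\ltimes U(\cc_n)$, where $U(\cc_n)$ is generated by the $U_k$ with $k>n$ and the $U_k^-$ with $k\le n$. This group acts on the neighbours of $v_{n+1}$ as $U_{n+1}$ does. The kernel of this action is normal in the stabilizer of $v_{n+1}$. By induction, an element of $U(\cc_n)$ that fixes $\cc_k$ with $k\ge n$ lies in $U(\cc_k)$.
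\end{enumerate}

Since $\TT$ is proper, the classification of finite Moufang sets \cite{HKS72,Sh72} shows that $L_n$ is $\SL_2(p)$ or $\PSL_2(p)$. Given $x\in U_n^*$, parametrize $L_n$ so that $x=e(1)$ and $U_n^-=e^-(\FF_p)$. Let $m_x$, $x'$ and $h_n(\lambda)$ be the images of $m(1)$, $e^-(-1)$ and $h(\lambda)$. The element $h_n(\lambda)$ does not depend on $x$. Let $\chi_n\colon H\to\FF_p^*$ be the character by which $H$ acts on $U_n$. For $\lambda\in\FF_p^*$ and $h\in H$ we have
\begin{equation}\label{rank1}
\begin{gathered}
x'={}^{m_x}x,\qquad m_{x^\lambda}=h_n(\lambda)m_x=x^\lambda (x')^{1/\lambda}x^\lambda,\\
m_x^2=h_n(-1),\qquad {}^{m_x}h=h\,h_n(\chi_n(h))^{-1}.
\end{gathered}
\end{equation}

Define $a_{jk}\in\ZZ/(p-1)$ by $\chi_j(h_k(\lambda))=\lambda^{a_{jk}}$. These numbers are invariant under the reflections $j\mapsto 2n-j$, applied to both indices. Since $m_x$ conjugates $U_j$ to $U^-_{2n-j}$, we get
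\begin{equation}\label{chars}
\chi_j\,\chi_{2k-j}=\chi_k^{a_{jk}}.
\end{equation}
Put $a=a_{10}$ and $b=a_{01}$. Then $a_{j,j\pm2}=ab-2$ for all $j$. The group $H$ is generated by the $h_0(\lambda)$ and the $h_1(\lambda)$, and it acts faithfully on $U_0\times U_1$. So $H$ is determined by $(a,b)$.

\begin{example}\label{ex}
The \emph{standard} twin tree belongs to $\SL_2(O)$, with root groups $e(\FF_ps^n)$ and $e^-(\FF_ps^{-n})$. Its horocyclic group is abelian. The \emph{unitary} twin tree belongs to the quasi-split group $\SU_3$ for the extension $\FF_p(\sqrt s)/\FF_p(s)$. Its horocyclic group is non-abelian. See \cite[Section 2]{GHM} for both. They are proper of order $p$. Their groups are finitely generated and linear, and hence residually finite.
\end{example}

\begin{lemma}\label{pres}
Let $\tilde G$ be $\SL_2(O)$ or the group of a proper Moufang twin tree of order $p$. Choose $x_0\in\tilde U_0^*$ and $x_1\in\tilde U_1^*$. Choose also $y_0\in U_i^*$ and $y_1\in U_j^*$ with $i<j$. Let $x_{n+2}$ be the conjugate of $x_n$ by $m_{x_1}m_{x_0}^{-1}$, and define $y_n$ likewise. Suppose that
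\begin{enumerate}
\item $x_n\mapsto y_n$ defines a homomorphism $\tilde X\to X$, and
\item $\tilde h_0(\lambda)\mapsto h_i(\lambda)$, $\tilde h_1(\lambda)\mapsto h_j(\lambda)$ defines a homomorphism $\tilde H\to H$ which pulls $\chi_i,\chi_j$ back to $\tilde\chi_0,\tilde\chi_1$.
\end{enumerate}
Then both extend to a homomorphism $\tilde G\to G$ with $m_{x_n}\mapsto m_{y_n}$.
\end{lemma}

\begin{proof}
The group $\tilde N$ is presented by $\tilde H$, $m_{x_0}$, $m_{x_1}$ and the last two relations in \eqref{rank1}. So we obtain a homomorphism $\tilde N\to N$. Each root group of $\tilde G$ is $\tilde N$-conjugate to exactly one of $\tilde U_0,\tilde U_1$, and these have normalizer $\tilde H$ in $\tilde N$. This gives $\tilde N$-equivariant maps on all root groups. They respect \eqref{rank1} and the commutation relations.

These relations present $\tilde G$. Indeed, the group they present has an RGD-system and maps onto $\tilde G$, bijectively on the torus and on the root groups. By the two Bruhat decompositions, the kernel lies in two opposite Borel subgroups. So it lies in the torus and is trivial.
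\end{proof}

We also need three results from the literature.

\begin{thm}[{\cite[Theorem 18]{CR09}, \cite[Section 1]{CR12}}]\label{NST}
Every non-trivial normal subgroup of $G$ has finite index. If $G$ is not residually finite, then it has a simple subgroup of finite index.
\end{thm}

In particular $G$ acts faithfully on $T_+$, and we regard it as a subgroup of $\Aut(T_+)$.

\begin{thm}[\cite{GHM}]\label{class2}
$X$ is nilpotent of class at most 2.
\end{thm}

\begin{thm}[\cite{Va72,Li81}; see also \cite{Se70}]\label{vas}
For each non-zero ideal $I$ of $O$, the group $\gen{e(I),e^-(I)}$ contains $\SL_2(O,I^2)$. In particular, the profinite completion of $\SL_2(O)$ is $\prod_\pp\SL_2(O_\pp)$, where $\pp$ runs over the maximal ideals of $O$.
\end{thm}

\section{The main result}

We will prove the following group theoretical statement.

\begin{thm}\label{main}
Suppose that $G$ is residually finite. After shifting the indices if necessary, one of the following holds.
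\begin{enumerate}
\item $X$ is abelian and $(a,b)=(2,2)$.
\item $(a,b)=(1,4)$, and the root groups $U_{2k}$ are central in $X$. For $x\in U_{-1}^*$, $z\in U_0^*$ and $\theta=m_zm_x^{-1}$ we have
\[
[x,{}^{\theta^{2k}}x]=1,\qquad [x,{}^{\theta^{2k+1}}x]=({}^{\theta^k}z)^{4(-1)^k}\qquad(k\in\ZZ).
\]
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{A}]
By Lemma~\ref{pres}, each case of Theorem~\ref{main} determines the RGD-system up to isomorphism, and hence the twin tree. So at most two proper Moufang twin trees of order $p$ have a residually finite group. Example~\ref{ex} provides two. An infinite residually finite group is not virtually simple, and Theorem~\ref{NST} applies to all the other twin trees.
\end{proof}

\section{Ends and digits}

This section does not use residual finiteness. Let $\infty$ and $o$ be the limits of $v_n$ for $n\to-\infty$ and for $n\to+\infty$. Thus $B$ fixes $\infty$. It also fixes an end $\infty_-$ of $T_-$.

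\begin{lemma}\label{stab}
The stabilizer in $G$ of $\infty$, and likewise that of $\infty_-$, is $B$.
\end{lemma}

\begin{proof}
Let $g$ fix $\infty$. After multiplying by an element of $D$, we may assume that $g$ fixes $\cc_n$ for all $n\ll0$. Let $\cc$ be an edge of the twin apartment in $T_-$. By (T1), we can multiply $g$ by an element of $X$ so that $g\cc$ lies in the twin apartment too. Distinct edges of the twin apartment in $T_-$ have distinct codistances from $\cc_n$. Hence $g\cc=\cc$. Now (T2), applied to $\cc$ and $\cc_n$ with $n\ll0$, gives $g\in HX$.
\end{proof}

\begin{lemma}\label{periodic}
If $g\in G\setminus B$, then $B\cap{}^gB$ contains a hyperbolic element.
\end{lemma}

\begin{proof}
Let $\ell$ be the sum of the Busemann functions at $\infty$ and $\infty_-$, a function on pairs of vertices. By (T1), the group $B$ preserves $\ell$ and has finitely many orbits on each level set.

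By Lemma~\ref{stab}, $g$ moves both $\infty$ and $\infty_-$. Let $y_k$ run along the line from $\infty$ to $g\infty$. Let $y_k'$ run along the line from $g\infty_-$ to $\infty_-$, and put $P_k=(y_k,y_k')$. Then $\ell(P_k)$ and $\ell(g^{-1}P_k)$ do not depend on $k$.

Choose $c_k,d_k\in B$ such that $c_kP_k$ and $d_kg^{-1}P_k$ stay in a finite set. By properness, $c_kgd_k^{-1}$ takes only finitely many values. So there are $k\ne l$ with $c_kP_k=c_lP_l$ and $c_kgd_k^{-1}=c_lgd_l^{-1}$. The element $c_l^{-1}c_k$ lies in $B\cap{}^gB$ and maps $y_k$ to $y_l$.
\end{proof}

By (T1), each end $\xi\ne\infty$ of $T_+$ has a unique expansion $\xi=\xi_k\xi_{k+1}\cdots$ into \emph{digits} $\xi_n\in U_n$. It is characterized by the property that $\xi_k\cdots\xi_{n-1}v_n$ lies on the line $(\infty,\xi)$ for all $n\ge k$. We identify $x\in X$ with the end $xo$.

The \emph{leading digit} of $\xi\neq o$ is its first non-trivial digit. If $\xi$ and $\eta$ first differ in position $n$, their \emph{leading difference} is $\xi_n^{-1}\eta_n$. Elements of $D$ act on the digits by conjugation, and elements of $N\setminus D$ swap $\infty$ and $o$. For $x\in U_n^*$ and every end $\xi$, the relation $m_x=xx'x$ gives
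\begin{equation}\label{hua}
m_x(x^{-1}\xi)=x\,m_x\bigl(x\,m_x^{-1}\xi\bigr).
\end{equation}

\begin{lemma}\label{digits}
Let $w\in N\setminus D$ and $x\in U_i^*$.
\begin{enumerate}
\item $X$ preserves leading differences.
\item Let $\xi,\eta$ have leading digit $x^{-1}$ and leading difference $d$. Then $w\xi,w\eta$ have leading difference ${}^{wm_x^{-1}}d$. It lies as many places after the leading digit as $d$ does.
\item $w(x)$ is a root element, and $w(x^\lambda)=w(x)^{1/\lambda}$ for $\lambda\in\FF_p^*$.
\item Let $y\in U_{i+1}^*$, and let $q\in\{1,\dots,p-1\}$ represent $a_{i,i+1}$. There is a root element $\kappa\neq1$ such that, for all $\lambda\in\FF_p$, the digit of $w(xy^\lambda)$ two places after the leading one is $\kappa^{\lambda^q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\in U(\cc_n)$, and let $\xi,\eta$ be ends whose digits in positions $\le n$ are trivial. Suppose that they branch at $uv_k$ and that their images branch at $u'v_k$, where $u,u'\in X\cap U(\cc_n)$. By (T3), the element $u'^{-1}gu$ acts on the neighbours of $v_k$ like an element of $U_k$. So $g$ preserves the leading difference. Taking $n\ll0$ gives (i).

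For (ii), take $n=i$ and $g=x'$. Together with (i), this shows that $m_x=xx'x$ preserves the leading difference of $\xi$ and $\eta$. Now use $wm_x^{-1}\in D$.

Assertion (iii) follows from $x^\lambda o=(x')^{-1/\lambda}\infty$, which is a computation in $L_i$.

For (iv), the case $\lambda=0$ follows from (iii). We may replace $x$ by $x^{-1}$ in the statement and take $w=m_x$. Put $y^*=m_x^{-1}(y)\in U_{i-1}^*$. It commutes with $x$, so \eqref{hua} gives $m_x(x^{-1}y)=x\,m_x(y^*x)$. By (ii), the digit in question is the conjugate of $x$ by $m_xm_{(y^*)^{-1}}^{-1}$. Replacing $y$ by $y^\lambda$ multiplies this conjugating element on the right by $h_{i-1}(\lambda)$, by (iii) and \eqref{rank1}. Finally, $a_{i,i-1}=a_{i,i+1}$.
\end{proof}

Let $x\in U_i^*$, $z\in U_{i+1}^*$ and $k\ge2$. Call $(x,z,k)$ \emph{affine} if the digit of $w(xzy)$ that lies $k+1$ places after the leading one is an affine function of $y\in U_{i+k}$. This does not depend on $w\in N\setminus D$.

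\begin{lemma}\label{affine}
Suppose that $(x,z,k)$ is affine, where $i$ and $k$ are even. If $k=2$ or $X$ is abelian, then $a\in\{1,2\}$.
\end{lemma}

\begin{proof}
Put $\bar x=x^{-1}$ and $m=m_{\bar x}$. By \eqref{hua},
\[
m(xzy)=\bar x\,m\bigl(\bar x\,m^{-1}(zy)\bigr).
\]
The end $m^{-1}(zy)$ begins with digits $z^*\in U_{i-1}^*$ and $y_1\in U_{i+k-2}$. By Lemma~\ref{digits}(ii), the map $y\mapsto y_1$ is a linear bijection. We are interested in the digit of $m(\bar x\,m^{-1}(zy))$ that lies $k$ places after the leading one.

Let $k\ge3$, so that $X$ is abelian. By \eqref{hua} for $z^{-1}$ and Lemma~\ref{digits}(ii), all further digits of $m^{-1}(zy)$ lie at least $2k-2>k$ places after $z^*$. They do not affect the digit we are interested in. Hence $(z^*,\bar x,k-1)$ is affine. Repeating this step, we may assume that $k=2$ and that $i$ is still even.

Now $m^{-1}(zy)=z^*y_1y_2\cdots$ with $y_1\in U_i$ and $y_2\in U_{i+1}$. So $\bar x\,m^{-1}(zy)$ has the digits $z^*$, $\bar xy_1$, $y_2,\dots$. Write $y_1=\bar x^\lambda$. By Lemma~\ref{digits}(ii) and (iv), our digit is $\kappa^{(1+\lambda)^q}E(y_2)$. Here $E$ is a linear map depending only on $z^*$ and $m$, and $q$ represents $a_{i-1,i}=a$.

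The same computation without the factor $\bar x$ gives $\kappa^{\lambda^q}E(y_2)=1$, because $m(m^{-1}(zy))=zy$. Thus $(1+\lambda)^q-\lambda^q$ is an affine function on $\FF_p$. As a polynomial it has degree $q-1<p$, so $q\le2$.
\end{proof}

\begin{lemma}\label{prop}
Let $g$ lie in the closure of $G$ in $\Aut(T_+)$. Suppose that $g$ fixes $\infty$ and $o$, and that $g^{p^j}\to1$. Then $g$ fixes every $v_n$ and preserves leading digits. At each vertex that it fixes, it acts on the next digit by a translation.
\end{lemma}

\begin{proof}
The element $g$ is elliptic, so it fixes the line $(\infty,o)$ pointwise. At a fixed vertex it acts on the next digit by an affine map of $\FF_p$, by (T3). This map has $p$-power order, so it is a translation. At $v_n$ it has a fixed point and is therefore trivial.
\end{proof}

\section{Arithmetic subgroups}\label{sec:arith}

In this section we are given an even integer $n>0$ and a homomorphism $\SL_2(O)\to G$. We assume that it maps $e(\FF_ps^k)$ onto $U_{kn}$ and $e^-(\FF_ps^{-k})$ onto $U^-_{kn}$, and that $Z=e(O)$ is central in $X$. We use the same symbols for matrices and their images.

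Since $Z$ is central, $e(\lambda s^k)$ changes only the digit in position $kn$ of each end. Hence $e$ extends to a continuous homomorphism $\hat e\colon K\to\Aut(T_+)$ whose image centralizes $X$. Put $\hat e^-(r)={}^{m(1)}\hat e(-r)$. Define $\hat m(u)$ and $\hat h(u)$ for $u\in K^*$ by the usual formulas.

\begin{defn}
A non-zero element $f\in O$ is \emph{admissible} if $G$ embeds in a group $\Pi$ with the following property. The given homomorphism extends to $\SL_2(O[1/f])\to\Pi$, and the image of $e(O[1/f])$ centralizes $X$.
\end{defn}

The next lemma transfers relations from $\Pi$ to the tree. It holds equally for $e^-$, and for $T_-$.

\begin{lemma}\label{transfer}
Let $f$ be admissible and $r\in O[1/f]$. If $g\in G$ and the conjugate ${}^{e(r)}g\in\Pi$ lies in $G$, then it equals ${}^{\hat e(r)}g$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group of all such $g$, and let $\alpha\colon\Gamma\to G$ be conjugation by $e(r)$. Put $\zeta=\hat e(r)$. The group $\Gamma$ contains $X$ and the image of a congruence subgroup of $\SL_2(O)$.

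Choose $k>0$ with $(1-s^{2k})r\in O$, and put $\sigma=h(s^k)$. Both $\alpha$ and conjugation by $\zeta$ fix $X$ pointwise and send $\sigma$ to $e((1-s^{2k})r)\sigma$. So they agree on $B'=X\gen\sigma$, which has finite index in $B$.

We claim that $\alpha(g)\infty=\zeta g\infty$ for all $g\in\Gamma$. If $g\in B$, then $\alpha(g)$ normalizes $X$ and hence fixes $\infty$. Otherwise Lemma~\ref{periodic} gives a hyperbolic element $c\in B'$ with attracting end $g\infty$ such that $c'={}^{g^{-1}}c\in B'$. Then $\alpha(c)={}^\zeta c$ has attracting end $\zeta g\infty$, and $\alpha(c')={}^\zeta c'$ has attracting end $\infty$. Since $\alpha(c)={}^{\alpha(g)}\alpha(c')$, the claim follows.

Thus $\alpha(g)\zeta g'\infty=\zeta gg'\infty$ for all $g,g'\in\Gamma$. The orbit $\Gamma\infty$ contains an $X$-orbit other than $\{\infty\}$, so it is dense in $\partial T_+$. Therefore $\alpha(g)\zeta=\zeta g$.
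\end{proof}

\begin{prop}\label{exponent}
Suppose that some $f\in1+\FF_p^*s+s^2\FF_p[s]$ is admissible. If $n=2$ or $X$ is abelian, then $a\in\{1,2\}$.
\end{prop}

\begin{proof}
Let $u$ be a unit of $O[1/f]$. Each elementary matrix over $O[1/f]$ commensurates $\SL_2(O)$. So Lemma~\ref{transfer} shows that $\hat m(u)$ conjugates $e(r)$ to $e^-(-r/u^2)$ and $e^-(r)$ to $e(-u^2r)$, for all $r$ in some non-zero ideal of $O$. Such an ideal is dense in $K$, so these formulas hold for all $r\in K$. We now work in $\Aut(T_+)$ and omit the hats.

It follows that $m(u)^2$ centralizes $e(K)$ and $e^-(K)$, and that ${}^{m(u)}m(v)=m(u^2/v)$ for $v\in O[1/f]^*$. Put $m_k=m(f^k)$. Then $m_{k+1}m_k=m_km_{k-1}$, so this product is an element $g$ independent of $k$. Hence $m_{2k}={}^{g^k}m_0$, and
\[
h(f^{2k})=g^km_0g^{-k}m_0^{-1}=(g^2m_1^{-2}m_0^{-2})^k=h(f^2)^k .
\]
In particular $h(f^2)^{p^j}\to1$. Moreover $h(f^2)$ normalizes $e(K)$ and $e^-(K)$, so it fixes $\infty$ and $o$. Thus Lemma~\ref{prop} applies to it.

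Let $c=f^{2\lambda}=1+\lambda\mu s+\cdots$, where $\lambda\in\ZZ$ and $\mu\in\FF_p^*$. Fix $z\in U_1^*$ and put $m=m(1)=h(c)^{-1}m(c)$. The definition of $m(c)$ gives
\begin{equation}\label{key}
m\bigl(e(-c)z\bigr)=e(1/c)\,h(c)^{-1}e^-(-1/c)z .
\end{equation}
We compare the digits in positions up to $n+1$ on the two sides.

First, $e^-(-1/c)z=m\,e(1/c)\,m^{-1}z$, and $m^{-1}z$ has its leading digit in position $-1$. By Lemma~\ref{digits}(ii), the end $e^-(-1/c)z$ therefore agrees with $\eta=e^-(-1)z$ up to position $n+1$.

Next, the left side of \eqref{key} agrees with $m(e(-1)z)=e(1)\eta$ before position $n$. In position $n$ it differs from it by $e(-\lambda\mu s)$, again by Lemma~\ref{digits}(ii). The same is true of $e(1/c)\eta$. Hence $h(c)^{-1}\eta$ agrees with $\eta$ up to position $n$.

By Lemma~\ref{prop}, the digit in position $n+1$ of $h(c)^{-1}\eta=h(f^2)^{-\lambda}\eta$ is now an affine function of $\lambda$. The factor $e(1/c)$ does not change this digit. On the left side of \eqref{key}, the terms of $c$ beyond $\lambda\mu s$ lie in positions $\ge2n>n+1$ and do not affect it either. So $(e(-1),z,n)$ is affine, and Lemma~\ref{affine} applies.
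\end{proof}

\section{Abelian horocyclic groups}

\begin{prop}\label{abelian}
If $G$ is residually finite and $X$ is abelian, then $(a,b)=(2,2)$.
\end{prop}

\begin{proof}
Choose $x_0\in U_0^*$ and $x_1\in U_1^*$, and put $t=m_{x_1}m_{x_0}^{-1}$. Choose an even $n>0$ such that $t^{n/2}$ centralizes $H$. Then $h_{i+n}=h_i$ and $\chi_{i+n}=\chi_i$ for all $i$.

Lemma~\ref{pres} provides a homomorphism $\SL_2(O)\to G$ as in Section~\ref{sec:arith}. For each positive $k\equiv1\pmod n$, it also provides an endomorphism $\phi_k$ of $G$ with $\phi_k(U_i)=U_{ki}$ and $\phi_k(t)\in t^kH$. Put $\sigma=t^{n|H|}$. Then $\sigma=h(s)^{|H|}$ and $\phi_k(\sigma)=\sigma^k$.

Fix two distinct primes $\ell_1,\ell_2$ that do not divide $pn|H|$. Let $\pi$ be a homomorphism from $G$ to a finite group, and let $M$ be the order of $\pi(\sigma)$. For a suitable power $k$ of $\ell_j$, the order of $\pi\phi_k(\sigma)$ is the $\ell_j'$-part of $M$. For at least one $j$ this part is at least $\sqrt M$.

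By residual finiteness, $M$ can be arbitrarily large. So for one prime $\ell\in\{\ell_1,\ell_2\}$ there are homomorphisms $\pi_i$ from $G$ to finite groups such that the orders $M_i$ of $\pi_i(\sigma)$ are unbounded and prime to $\ell$. By Theorem~\ref{NST}, $G$ embeds in $\Pi=\prod_i\pi_i(G)$.

Let $I_i$ be the ideal generated by $s^{2|H|M_i}-1$. Then $\pi_i$ kills $e(I_i)$ and $e^-(I_i)$. By Theorem~\ref{vas}, on $\SL_2(O)$ it factors through $\SL_2(O/I_i^2)$. The polynomial $f=1+s+\dots+s^{\ell-1}$ is invertible in every $O/I_i^2$. Hence $f$ is admissible, and Proposition~\ref{exponent} gives $a\in\{1,2\}$. Shifting the indices gives $b\in\{1,2\}$.

Finally, the root groups $U_{2i}$ and $U_{2i}^-$ form an RGD-system. Its twin tree is proper of order $p$ and has abelian horocyclic group. Its group is a quotient of a subgroup of $G$ by a finite centre, so it is residually finite. Both of its exponents equal $ab-2$. By what we have shown, $ab-2\in\{1,2\}$ in $\ZZ/(p-1)$. Since $p\geq5$, this rules out $ab=1$ and $ab=2$.
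\end{proof}

\section{Non-abelian horocyclic groups}

From now on $G$ is residually finite and $X$ is non-abelian. By Theorem~\ref{class2}, the rule $x+y=xy[x,y]^{-1/2}$ makes $X$ a Lie algebra over $\FF_p$. We have $X=\bigoplus U_n$, and $H$ acts on $U_n$ by $\chi_n$. Since $X$ is non-abelian, some relation $\chi_i\chi_j=\chi_k$ holds.

\begin{lemma}\label{centre}
After shifting the indices if necessary, the centre of $X$ is $Z=\bigoplus U_{2n}$.
\end{lemma}

\begin{proof}
We first show that root groups of different parity have different characters. Suppose not. Applying $N$, we find that the sequence $(\chi_n)$ has an odd period $d$. So we may take $i,j,k$ even in the relation $\chi_i\chi_j=\chi_k$. For even indices $a_{uv}=a_{vu}$, since a reflection swaps $u$ and $v$. Evaluating the relation on $h_i$, $h_j$ and $h_k$ gives
\[
a_{ik}=a_{jk}=a_{ij}+2,\qquad 2a_{ik}=2 .
\]

Suppose that $u,v$ are even and $a_{uv}\equiv1$ modulo a divisor $q$ of $p-1$. Let $\psi_l$ be the restriction of $\chi_{u+l(v-u)}$ to the $q$-torsion subgroup of $H$. By \eqref{chars} we have $\psi_{l-1}\psi_{l+1}=\psi_l$, and hence $\psi_{l+3}=\psi_l^{-1}$. Therefore $\psi_0=\psi_{3d}=\psi_0^{-1}$. Evaluating on $h_v(\lambda)$, with $\lambda$ of order $q$, gives $q\le2$.

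Apply this to $a_{ik}$ with $q=(p-1)/2$. We get $p=5$. But then one of $a_{ik}$ and $a_{ij}$ is 1 modulo 4, a contradiction.

The centre of $X$ is non-trivial and $H$-invariant. So it is the sum of its intersections with $\bigoplus U_{2n}$ and $\bigoplus U_{2n+1}$. Say the first intersection is non-trivial. Being $D$-invariant, it has finite codimension in $\bigoplus U_{2n}$. Thus, for a root element $y$, an element $z\in U_0$ and a translation $t\in D$ by 2, the sequence $[{}^{t^l}z,y]$ is periodic in $l$. For $l\gg0$ it is supported to the right of $y$, and for $l\ll0$ to the left. So it vanishes, and $\bigoplus U_{2n}$ is central. The second intersection is trivial, for otherwise the same argument would make $X$ abelian.
\end{proof}

The root groups of even index form an RGD-system with abelian horocyclic group. Proposition~\ref{abelian} gives $ab-2=2$. By \eqref{chars} we then have $\chi_{n+2}=\chi_n$ for all $n$. So $D$ centralizes $H$, and $h_{n+2}=h_n$. As $1\ne[X,X]\le Z$, we have $\chi_1^2=\chi_0$. Hence
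\begin{equation}\label{ab}
2a=2,\qquad b=4 .
\end{equation}

Fix $x\in U_{-1}^*$ and $z\in U_0^*$. Put $m=m_x$, $\theta=m_zm^{-1}$ and $\iota=m_z^2$. Then $m^2=1$, the element $\iota$ is central in $N$, and ${}^m\theta=\theta^{-1}\iota$.

Lemma~\ref{pres} gives a homomorphism $\SL_2(O)\to G$ with $e(1)\mapsto z$ and $e(s)\mapsto{}^\theta z$. It is as in Section~\ref{sec:arith}, with $n=2$. We have $m(1)=\theta m$ and $h(s)=\theta^2\iota$. It follows that $\theta$ conjugates $e(r)$ to $e(sr)$ and $e^-(r)$ to $e^-(r/s)$.

Let $\Omega=G\infty$. For $\eta=g\infty$ and an ideal $I$ of $O$, put $Z^\eta(I)={}^ge(I)$. This is well defined by Lemma~\ref{stab}, and $Z^o(I)=e^-(I)$. The group $L_{-1}$ acts 2-transitively on the set
\[
\Sigma=L_{-1}\infty=\{\infty\}\cup U_{-1}o .
\]
Note that $G$ is generated by $L_{-1}$ and $Z$.

\begin{lemma}\label{split}
There is a maximal ideal $\pp_0$ of $O$ such that every $f\notin\pp_0$ is admissible. One can choose $\Pi$ so that $\theta$ commutes with $h(u)$ for all $u\in O[1/f]^*$.
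\end{lemma}

\begin{proof}
Let $\hat G$ be the profinite completion of $G$. By Theorem~\ref{vas} we have a homomorphism $\prod_\pp\SL_2(O_\pp)\to\hat G$. For $\eta=g\infty$ put $Z^\eta_\pp={}^ge(O_\pp)$. Let $\Delta_\pp$ be the closed subgroup generated by the $Z_\pp^\eta$ with $\eta\in\Sigma$.

By 2-transitivity, any two of these generating groups generate a conjugate of the image of $\SL_2(O_\pp)$. So $\Delta_\pp$ is topologically perfect. For the same reason it commutes with $\Delta_{\pp'}$ whenever $\pp'\ne\pp$. Consequently $\Delta_\pp$ is normalized by $Z$. It is also normalized by $L_{-1}$, so it is normal in $\hat G$.

If some $\Delta_\pp$ is infinite, let $\pp_0$ be such a $\pp$. Otherwise choose $\pp_0$ arbitrarily. Given $f\notin\pp_0$, let $\Delta$ be the product of the $\Delta_\pp$ with $f\in\pp$.

We claim that $\Delta$ has infinite index. This is clear if all $\Delta_\pp$ are finite. Otherwise, if $\Delta$ had finite index, then $\Delta_{\pp_0}$ would have a centre of finite index. Being topologically perfect, it would be finite by Schur's theorem, a contradiction.

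By Theorem~\ref{NST}, $G$ embeds in $\Pi=\hat G/\Delta$. The map from $\SL_2(O)$ to $\Pi$ factors through $\prod_{\pp\not\ni f}\SL_2(O_\pp)$, so it extends to $\SL_2(O[1/f])$. The remaining assertions follow by continuity.
\end{proof}

Some $1-\lambda s$ with $\lambda\neq 0$ lies outside $\pp_0$. So Proposition~\ref{exponent} gives $a\in\{1,2\}$, and \eqref{ab} gives $a=1$.

We now introduce coordinates. Identify $Z$ with $O$. Identify $V=\bigoplus U_{2n+1}$ with $\FF_p[\tau,\tau^{-1}]$, where $\tau^k$ stands for ${}^{\theta^k}x$. Then $X=V\times O$, with multiplication
\begin{equation}\label{law}
(v,r)(v',r')=\bigl(v+v',\ r+r'+\tfrac12\beta(v,v')\bigr).
\end{equation}
Here $\beta$ is biadditive and alternating, and $\beta(\tau v,\tau v')=s\beta(v,v')$. Put $\beta_k=\beta(1,\tau^k)$. By (T1) we have $\beta_1\in\FF_p$.

We regard $O$ as a subring of $\FF_p[\tau,\tau^{-1}]$ via $s=-\tau^2$. Since $a=1$ and $h(s)=\theta^2\iota$, the element $h(u)$ acts by $(v,r)\mapsto(uv,u^2r)$ for every $u\in O^*$.

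\section{Commensurating the horocyclic group}\label{sec:comm}

Fix $f\notin\pp_0$ and a group $\Pi$ as in Lemma~\ref{split}. Let $\Lambda\le\Pi$ be generated by $G$ and $e(O[1/f])$. It contains the image of $\SL_2(O[1/f])$. Let $\cF$ be the set of subgroups of $\Pi$ which, for some $j$, contain $Z^\eta(f^jO)$ for all $\eta\in\Sigma$. It is closed under finite intersections, and $G\in\cF$.

\begin{lemma}\label{filter}
\begin{enumerate}
\item $\cF$ is invariant under conjugation by $\Lambda$.
\item Let $\Gamma\in\cF$, and let $u\in O^*$ be non-constant with $u\equiv1\pmod f$. Then the image of $\Gamma\cap X$ in $X/Z=V$ contains $(1-u)^jV$ for some $j$.
\item There is a homomorphism $g\mapsto\hat g$ from $\Lambda$ to $\Aut(T_+)$ which is the identity on $G$ and sends $e(r)$ to $\hat e(r)$. For each $g\in\Lambda$, conjugation by $g$ and conjugation by $\hat g$ agree on some $\Gamma\in\cF$ with $\Gamma,{}^g\Gamma\le G$. The same holds for $T_-$.
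\end{enumerate}
\end{lemma}

\begin{proof}
(i) Clearly $L_{-1}$ preserves $\cF$. It remains to treat $\zeta\in e(O[1/f])$. Let $\Gamma\in\cF$, and let $\eta=yo$ with $y\in U_{-1}$. By Theorem~\ref{vas}, $\Gamma$ contains ${}^y\SL_2(O,f^{2j}O)$ for some $j$. For large $l$, the $\zeta^{-1}$-conjugate of $e^-(f^lO)$ lies in $\SL_2(O,f^{2j}O)$. Since $\zeta$ commutes with $y$, we get $Z^\eta(f^lO)\le{}^\zeta\Gamma$. As $\zeta$ also centralizes $Z$, this shows that ${}^\zeta\Gamma\in\cF$.

(ii) By Theorem~\ref{vas}, every member of $\cF$ contains $h(u)^{p^i}$ for large $i$. Fix such an element $\sigma=h(u)^{p^i}\in\Gamma$. As a module over $\FF_p[\sigma,\sigma^{-1}]$, the group $V$ is generated by finitely many root elements $y$. By (i), for large $l$ the group $\Gamma$ contains ${}^y\sigma^{p^l}$ for all these $y$. So it contains $[y,\sigma^{p^l}]$, whose image in $V$ is $(1-u)^{p^{i+l}}y$. Since $\sigma$ normalizes $\Gamma\cap X$, the assertion follows.

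(iii) Let $g=g_1\cdots g_k$ with $g_i\in G\cup e(O[1/f])$. By (i) there is $\Gamma\in\cF$ with $\Gamma\le G$ whose conjugates by all the $g_i\cdots g_k$ lie in $G$. By Lemma~\ref{transfer}, conjugation by $g$ agrees on $\Gamma$ with conjugation by $\hat g_1\cdots\hat g_k$.

If $g=1$, the latter product therefore centralizes $\Gamma$. By (i), for each $\eta\in\Omega$ the group $\Gamma$ contains some $Z^\eta(f^jO)$, and $\eta$ is the only end fixed by this subgroup. So the product fixes $\Omega$ pointwise. It is trivial because $\Omega$ is dense.
\end{proof}

In particular $\hat h(uv)=\hat h(u)\hat h(v)$ whenever $u,v$ are units of $O[1/f]$. As $f$ varies, these units are dense in $K^*$. Steinberg's relations for $\SL_2$ \cite[\S6]{St68} are closed conditions. Hence $\hat e$ and $\hat e^-$ extend to a homomorphism
\begin{equation}\label{SL2K}
\SL_2(K)\to\Aut(T_+).
\end{equation}
The torus $\hat h(K^*)$ fixes $\infty$ and $o$ and commutes with $\theta$. It is inverted by $m=\theta^{-1}m(1)$.

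\begin{lemma}\label{rho}
Let $f=1-\lambda s=1+\lambda\tau^2$ lie outside $\pp_0$, where $\lambda\neq0$. Then $h(f)$ conjugates a subgroup of finite index in $X$ into $X$. On $X/Z$ it acts as multiplication by a unit $\rho$ of $\FF_p[\tau,\tau^{-1},f^{-1}]$. For some $j$,
\begin{equation}\label{cov}
\beta(\rho v,\rho v')=f^2\beta(v,v')\qquad\text{for all }v,v'\in f^jV .
\end{equation}
If $-\lambda$ is not a square, then $\rho=f$.
\end{lemma}

\begin{proof}
Let $\Gamma$ consist of the elements of $G$ that $h(f)^{\pm1}$ conjugate into $G$, in agreement with the actions on $T_+$ and $T_-$. By Lemma~\ref{filter}(iii) we have $\Gamma\in\cF$, and $\theta$ normalizes $\Gamma$. By Lemma~\ref{filter}(ii), the group $X_0=\Gamma\cap X$ has finite index in $X$, and its image in $V$ contains some $f^jV$.

The conjugates of $X_0$ by $h(f)^{\pm1}$ are $p$-subgroups of $G$ fixing $\infty$. So they lie in $X$ by Lemma~\ref{stab}. On $X_0\cap Z$ these conjugations act as multiplication by $f^{\pm2}$. The maps they induce modulo $Z$ commute with $\tau$. Hence these maps are multiplications by $\rho^{\pm1}$ for some $\rho\in\FF_p(\tau)^*$ with $\rho^{\pm1}f^j\in V$. Taking commutators gives \eqref{cov}.

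Having finite index, $X_0$ contains a product of two non-trivial root elements with distinct odd indices. By Lemma~\ref{prop}, $\hat h(f)$ preserves its leading digit. So $\rho\equiv1\pmod\tau$. The same argument in $T_-$, applied to $f/(-\lambda s)=1-\lambda^{-1}s^{-1}$, gives $\rho/(\lambda\tau^2)\equiv1\pmod{\tau^{-1}}$. If $-\lambda$ is not a square, then $f$ is irreducible in $\FF_p[\tau]$, and these conditions force $\rho=f$.
\end{proof}

\begin{prop}\label{beta}
For all $k\in\ZZ$ we have $\beta_{2k+1}=(-s)^k\beta_1$ and $\beta_{2k}=k(-s)^{k-1}\beta_2$.
\end{prop}

\begin{proof}
Let $R=\FF_p(s)[u,u^{-1}]$ and $u'=s/u$. The rule $u^iu'^j\mapsto\beta(\tau^i,\tau^j)$ defines an $\FF_p(s)$-linear form on $R$. Let $\mathfrak a$ be the largest ideal contained in its kernel.

Since $p\ge5$, we can choose distinct $\lambda,\mu\in\FF_p^*$ such that $-\lambda$ is a non-square and $1-\lambda s,\ 1-\mu s\notin\pp_0$. Put $P_\lambda=(1+\lambda u^2)(1+\lambda u'^2)$, and define $P_\mu$ likewise. Let $\rho$ be the unit that Lemma~\ref{rho} attaches to $1-\mu s$. We have $P_\lambda-(1-\lambda s)^2=\lambda(u+u')^2$. So \eqref{cov} gives, for some $j$,
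\[
P_\lambda^j\,(u+u')^2\in\mathfrak a,\qquad
P_\mu^j\,\bigl(\rho(u)\rho(u')-(1-\mu s)^2\bigr)\in\mathfrak a .
\]

Suppose that $P_\lambda$ and $\mathfrak a$ have a common zero over the algebraic closure of $\FF_p(s)$. There $\{u,u'\}=\{u_0,s/u_0\}$ with $u_0^2=-1/\lambda$, and $P_\mu\ne0$. Hence $\rho(u_0)\rho(s/u_0)=(1-\mu s)^2$. At $s=1/\mu$ the right side vanishes. The left side does not, because $\rho$ has no zeros or poles outside $\tau=0$, $\tau=\infty$ and $1+\mu\tau^2=0$, and $\lambda\ne\mu$. This is a contradiction.

So $P_\lambda$ is invertible modulo $\mathfrak a$, and $(u+u')^2\in\mathfrak a$. In other words,
\[
\beta_{k+2}+2s\beta_k+s^2\beta_{k-2}=0\qquad(k\in\ZZ).
\]
Now use $\beta_0=0$ and $\beta_{-1}=-\beta_1/s$.
\end{proof}

\section{The unitary twin tree}

Let $E=\FF_p(\!(\tau)\!)=K\oplus K\tau$. For $v\in E$ write $v=v_0+v_1\tau$ and $\bar v=v_0-v_1\tau$, with $v_0,v_1\in K$. By Proposition~\ref{beta}, the map $\beta$ extends continuously to $E\times E\to K$.

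Thus $\hat X=E\times K$ is a topological group under \eqref{law}. It is the closure of $X$ in $\Aut(T_+)$, and it acts regularly on $\partial T_+\setminus\{\infty\}$. We identify this set with $\hat X$ via the base point $o$, and we write $P_V$ for the first coordinate of a point $P$. We omit the hats in \eqref{SL2K}.

Let $f\notin\pp_0$. By Lemma~\ref{filter} and Lemma~\ref{stab}, $h(f)^{\pm1}$ conjugate a dense subgroup of $\hat X$ into $X$. By continuity, all of $h(K^*)$ normalizes $\hat X$. This torus commutes with $\theta$, and also with $\iota\colon(v,r)\mapsto(-v,r)$. Hence
\[
h(c)(v,r)=(\rho(c)v,\ c^2r)
\]
for some homomorphism $\rho\colon K^*\to E^*$. We have $\rho(u)=u$ for $u\in O^*$. Each $\rho(c)$ has even valuation in $E$, by Lemma~\ref{prop}. We put $\rho(0)=0$.

Recall that $x=(1,0)$ and $m^2=1$. So \eqref{hua} reads
\begin{equation}\label{hua2}
m(x^{-1}P)=x\,m\bigl(x\,m(P)\bigr).
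\end{equation}

\begin{lemma}\label{W}
For $d\in K$ put $W(d)=m(1,d)_V$. Then $W(d)=-1/(1+\rho(d)\tau)$.
\end{lemma}

\begin{proof}
We have $m(1,0)=(-1,0)$, so let $d\ne0$. Put $d^*=-1/(sd)$. Since $m=\theta^{-1}m(1)$, a computation in $\SL_2(K)$ gives $m(0,d)=(0,d^*)$. Taking $P=(0,d)$ in \eqref{hua2} yields
\[
-W(d)=1+W(d^*).
\]

In $\SL_2(K)$ we have $m(1)e(d)m(1)^{-1}=e(-1/d)\,h(1/d)\,m(1)\,e(-1/d)$. Apply both sides to the point $m(1)x=(-\tau,0)$. On the left we get first coordinate $\tau W(d)$. On the right, use $(-\tau,-1/d)=\theta\iota(1,d^*)$ and $m(1)\theta\iota=m$. We get first coordinate $W(d^*)/\rho(d)$. Thus $W(d^*)=\rho(d)\tau W(d)$, and the two equations give the result.
\end{proof}

\begin{lemma}\label{det}
We have $\beta(v,v')=\beta_1(v_0v_1'-v_1v_0')$, and $\rho(c)=c$ for all $c\in K$.
\end{lemma}

\begin{proof}
By Lemma~\ref{rho} we can choose $r=\lambda s$ with $\lambda\in\FF_p^*$ and $\rho(r-1)=r-1$. Put $P=(r,0)$. Then $m(P)=(-1/r,0)$. Let $d=-\beta(1,r)/(2(r-1)^2)$. Using $\beta(1,1/r)=-r^{-2}\beta(1,r)$, we find
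\[
x^{-1}P=h(r-1)(1,d),\qquad x\,m(P)=h\bigl((r-1)/r\bigr)(1,-d).
\]
So \eqref{hua2} gives $W(d)=r-1+rW(-d)$. With $\varepsilon=\rho(d)\tau$, Lemma~\ref{W} turns this into
\[
\frac{\varepsilon}{1+\varepsilon}=\frac{-r\varepsilon}{1-\varepsilon}.
\]
If $d\ne0$, then $\varepsilon$ has odd valuation, so $r=(\varepsilon-1)/(\varepsilon+1)$ has valuation zero. This is false. Hence $\beta(1,r)=-\lambda\beta_2$ vanishes, and Proposition~\ref{beta} gives the formula for $\beta$. Note that $\beta_1\ne0$, as $X$ is non-abelian.

It follows that $(v,r)\mapsto(\bar v,-r)$ is an automorphism of $X$. Apply Lemma~\ref{pres} to the pairs $(x,z)$ and $(x,z^{-1})$. It extends this map to an automorphism of $G$ which fixes $H$ pointwise and preserves every root group. This automorphism is therefore induced by an automorphism of $T_+$.

It inverts $e(K)$ and $e^-(K)$, so it commutes with $h(K^*)$. Hence $\rho(c)\in K$. Since $h(c)$ is an automorphism of $\hat X$, we get $\rho(c)^2=c^2$. Finally, $K^*$ is generated by $O^*$ and the squares, so $\rho(c)=c$.
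\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{abelian} settles the abelian case. In the non-abelian case we know that $(a,b)=(1,4)$. By Lemma~\ref{det}, it only remains to show that $\beta_1=4$.

Let $g=(g_{ij})\in\SL_2(K)$. The Bruhat decomposition and Lemmas~\ref{W} and~\ref{det} give
\[
(gx)_V=\frac{\tau}{g_{21}+g_{22}\tau},\qquad
m(gx)_V=\frac{-1}{g_{11}+g_{12}\tau}.
\]
In particular, every point $P=(v,r)$ with $v\ne0$ has the form $gx$. For such a point put
\[
Y(P)=-\frac{P_V}{m(P)_V}=\tau\,\frac{g_{11}+g_{12}\tau}{g_{21}+g_{22}\tau}.
\]
The component of $Y(P)$ in $K$ is $v\bar v$. Replacing $g$ by $e(r')g$ adds $r'\tau$ to $Y(P)$. Hence
\[
Y(v,r)=v\bar v+\bigl(r+\phi(v)\bigr)\tau
\]
for some function $\phi\colon E^*\to K$ with $\phi(1)=0$. From the definition of $Y$ we get
\[
Y(mP)=1/Y(P),\qquad Y(h(c)P)=c^2Y(P),\qquad Y(\theta P)=sY(P).
\]
So $\phi(cv)=c^2\phi(v)$ for $c\in K^*$, and $\phi(\tau v)=s\phi(v)$. In particular $\phi$ vanishes on $K^*$ and on $K^*\tau$.

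Let $P=(c,d)$ with $c,d\in K$ and $c\ne0,1$. Put $Y=Y(P)=c^2+d\tau$ and $Q=m(P)$. Then $v=Q_V$ equals $-c/Y$, and $Y(x^{-1}P)=Y+1-2c$. The first coordinate of \eqref{hua2} reads
\[
-\frac{c-1}{Y+1-2c}=1-\frac{1+v}{Y(xQ)} .
\]
Solving for $Y(xQ)$ gives $Y(xQ)=Y(Q)+1+2v$. By \eqref{law}, the coefficients of $\tau$ in this equation give
\[
\phi(v+1)=\phi(v)+(2-\beta_1/2)\,v_1 .
\]
Since $-1/v=c+(d/c)\tau$, this holds for every $v$ such that the component of $-1/v$ in $K$ is neither 0 nor 1.

We may therefore take $v=-1+v_1\tau$ with $v_1\ne0$, for which that component is $1/(1+sv_1^2)$. Then $\phi(v+1)=0$, so $\phi(v)=-(2-\beta_1/2)v_1$. By homogeneity,
\[
\phi(v)=(2-\beta_1/2)\,v_0v_1\qquad\text{for all }v\in E^* .
\]
As $\tau v=-sv_1+v_0\tau$, this formula gives $\phi(\tau v)=-s\phi(v)$. But we also have $\phi(\tau v)=s\phi(v)$. Hence $\phi=0$ and $\beta_1=4$.
\end{proof}

\end{document}
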